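\documentclass[oribibl]{llncs}
\usepackage{amsmath,amsfonts,times}
\usepackage{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\cR}{\mathcal{R}}

\title{Exact-Budget Trade-offs in Spanning Trees\\ and Linear Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
When the edges of a graph have both costs and weights, the greedy algorithm finds the cheapest spanning tree, and also the lightest. Finding the cheapest tree whose weight is within a given budget is NP-hard. Approximation schemes for this problem have been known since 1996, but those that respect the budget take time exponential in $1/\eps$, and it has been open whether this dependence is necessary. We show that it is not. We give a deterministic $(1+\eps)$-approximation algorithm that never exceeds the budget and runs in time $2^{O(\log^3(1/\eps))}$ times a polynomial in the input length. It works for every linear matroid, and for maximization as well as minimization. Its core is a deterministic quasi-polynomial algorithm for finding the lightest base of {\em exactly} a given cost, when costs are written in unary and weights in binary. Whether the dependence on $1/\eps$ can be made polynomial remains open, but no NP-hardness reduction can rule this out unless NP has quasi-polynomial algorithms.
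\end{abstract}

\section{Introduction}\label{sec:intro}

The minimum spanning tree problem and the knapsack problem are among the best understood in combinatorial optimization. The first is solved by the greedy algorithm. The second is NP-hard, but rounding and dynamic programming solve it within a factor $1+\eps$, without exceeding the budget, in time polynomial in the input and in $1/\eps$. In other words, it has an FPTAS.

Their combination is much less well understood. In the {\em constrained minimum spanning tree} problem~\cite{AAN82} every edge has a cost and a weight, and we seek the cheapest spanning tree whose weight is at most a budget $W$. This is the basic query about the trade-off between two criteria on trees. {\em How fast can the optimal cost be approximated if the budget must be respected exactly? Must the time grow exponentially with the precision?}

There are two standard approaches, and each stops short of an answer. The first minimizes linear combinations of cost and weight. It only sees the convex hull of the trade-off, which may be off by the cost of an edge, so the expensive part of the tree has to be guessed. This leads to the $n^{O(1/\eps)}$ scheme of Ravi and Goemans~\cite{RG96} and the $(1/\eps)^{O(1/\eps)}n^{O(1)}$ scheme of Hassin and Levin~\cite{HL04}.

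The second approach uses the matrix-tree theorem to count the trees of each cost and weight~\cite{BP87}. It sees the whole trade-off, but {\em both} criteria appear as exponents in a polynomial, so both must be rounded. The resulting schemes are polynomial in $1/\eps$, and they exceed the budget by a factor $1+\eps$~\cite{PY00,HCP04}. What is missing is a way to prescribe one criterion exactly while optimizing the other without rounding it.

\subsection{Our results}

{\em We give a deterministic $(1+\eps)$-approximation algorithm for the constrained minimum spanning tree problem that respects the budget and runs in time $2^{O(\log^3(1/\eps))}$ times a polynomial in the input length (Theorem~\ref{thm:scheme}).} The same bound holds for the bases or the independent sets of any matroid given by a matrix. The cost may be minimized or maximized, and the weight may be bounded from above or from below.

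This falls short of an FPTAS. It does show that the problem has no exponential barrier: if approximating it within $1+1/\mathrm{poly}(n)$ were NP-hard, then all of NP could be solved in time $2^{O(\log^3 n)}$. For general matroids, in contrast, an FPTAS has been ruled out both in the oracle model and, for suitably encoded matroids, under the assumption $\mathrm{P}\neq\mathrm{NP}$~\cite{DKS24}.

The main step is an algorithm for the {\em exact version}. For a linear matroid with $n$ elements, polynomially bounded costs and arbitrary weights, it finds the lightest base of each cost in time $n^{O(\log^2 n)}$ (Theorem~\ref{thm:exact}). It also handles several costs at once, and so yields approximate Pareto sets that have no error in one chosen criterion (Theorem~\ref{thm:many}).

Our route through the exact version follows the FPTAS of Diakonikolas, Papadimitriou, Pierrakos and Singer~\cite{DPPS12} for the trade-off between welfare and revenue in two-bidder auctions. Following~\cite{PY00}, they pass to the exact version. They then describe a solution by larger pieces than the obvious ones (whole pricings instead of single matrix entries), fill a table indexed by the exact value, and shrink the instance from one of its two sides at a time. Our algorithm also uses a table, which, unlike a determinant, can remember the {\em lightest} piece of each value.

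Their recurrence depends on the planar structure of two-bidder auctions, while our algorithm depends on a dimension count. Our pieces are the $k$-element subsets of a base, with $k$ logarithmic. In rank $r$, the table needs only $\binom rk$ pieces of each cost. If $r\le n/2$, this is so small a fraction of all $k$-sets that, after guessing fewer than $k$ elements, we can discard a third of the ground set. If $r>n/2$, we do the same from the other side, with the complement of the base.

\subsection{Related work}

The closest earlier result is the scheme of Hassin and Levin~\cite{HL04}, which also applies to general matroids. For the maximization problem over independent sets, a scheme with running time $f(\eps)\,n^{O(1)}$ is due to Doron-Arad, Kulik and Shachnai~\cite{DKS23}; see~\cite{DSS26} for recent work on this family of problems. An FPTAS is known for laminar matroids~\cite{DKS23b}, and~\cite{DKS24} asks which other restricted classes admit one. We know of no earlier scheme for spanning trees that respects the budget and is quasi-polynomial in $1/\eps$. For several criteria, one of them kept exact, the schemes of~\cite{GRSZ14} have $1/\eps$ in the exponent of $n$. The corresponding Pareto sets are studied in~\cite{HBRTV21}.

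Without weights, the exact version has a pseudo-polynomial algorithm, which is deterministic for trees~\cite{BP87} and randomized for linear matroids in general~\cite{CGM92}. Eisenbrand, Rohwedder and W\k{e}grzycki~\cite{ERW24} give fixed-parameter algorithms for it in all matroids. They point out that the algebraic techniques cannot optimize a second objective, even for graphic matroids. Liu, Oki and Xu~\cite{LOX26} give a fixed-parameter algorithm for minimum-weight bases with a prescribed group label.

Several of our tools are borrowed. The table of Lemma~\ref{lem:table} is a union of {\em representative families}, which go back to Lov\'asz~\cite{Lov77} and Marx~\cite{Marx09}; we use the weighted form from~\cite{FLPS16}. Such families are normally used when the rank is small. Here the rank is large, and we use the fact that they are sparse. Lemma~\ref{lem:container} is an elementary instance of the {\em container method}~\cite{KW82,BMS15,ST15}. Lemma~\ref{lem:free} is essentially the Lagrangian argument of~\cite{RG96}. The idea of keeping a few elements from each cost class, used in Lemma~\ref{lem:kernel}, appears in~\cite{DKS23}. We prove each of these in the form that we need.

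\section{Preliminaries}\label{sec:prelims}

\subsection{Linear Matroids}

A linear matroid $M$ on a set $E$ of $n$ elements is given by a matrix, over a finite field or the rationals, with one column for each element. A set is {\em independent} if its columns are linearly independent. A {\em base} is a maximal independent set, and $\rk(S)$ denotes the rank of $S$. The spanning trees of a connected graph are the bases of its incidence matrix over $GF(2)$.

We write $(M/I)|U$ for the matroid obtained by contracting $I$ and restricting to $U$. The {\em dual} of $M$ is the matroid whose bases are the complements of the bases of $M$. Both are linear, and matrices for them can be found by Gaussian elimination~\cite{Oxley}.

For a set $Z$ and an ordered set $S$, the {\em greedy set} $\gr_Z(S)$ consists of those $e\in S$ that are not spanned by $Z$ together with the predecessors of $e$ in $S$. An order is {\em sorted by} a function $u$ if $u$ is non-decreasing along it. We use three standard facts.
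\begin{itemize}
\item[{\bf G1:}] $\gr_Z(S)$ is a base of $(M/Z)|(S\setminus Z)$, so it has $\rk(Z\cup S)-\rk(Z)$ elements. If the order is sorted by $u$, it minimizes $u$ among these bases.
\item[{\bf G2:}] If $Z\subseteq Z'$, then $\gr_{Z'}(S)\subseteq\gr_Z(S)$.
\item[{\bf G3:}] Transposing two adjacent elements of $S$ changes $\gr_Z(S)$ by at most one exchange, since every other element keeps its set of predecessors.
\end{itemize}
The following routine statement is proved in Appendix~\ref{app:sweep}.

\begin{proposition}\label{prop:sweep}
Given functions $u,u'$ on a set $S$, one can compute in polynomial time orders $\pi_0,\ldots,\pi_p$ of $S$, with $p\le|S|^2$, such that $\pi_0$ is sorted by $u$ and $\pi_p$ by $u'$. For each $i\ge1$, the orders $\pi_{i-1}$ and $\pi_i$ differ by an adjacent transposition, and both are sorted by $(1-\lambda_i)u+\lambda_iu'$ for some $\lambda_i\in(0,1)$.
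\end{proposition}

\subsection{Budgeted and Exact Optimization}

\noindent{\bf The {\sc Constrained Base} problem.}
An instance consists of a linear matroid, non-negative integer costs $c(e)$, integer weights $w(e)$ of either sign, and an integer budget $W$. All numbers are in binary, and $\ell$ denotes the length of the input. The cost or weight of a set is the sum over its elements. A base is {\em feasible} if its weight is at most $W$. We seek a feasible base of minimum cost or, in the maximization version, of maximum cost. The optimal cost is denoted by $\opt$.

A lower bound on the weight is handled by negating $w$ and $W$. Independent sets reduce to bases if we add a parallel copy of each element, with zero cost and zero weight.

We assume throughout that {\em distinct sets have distinct weights}. To arrange this, add $2^{-j}$ to the weight of the $j$-th element and add $1-2^{-n}$ to $W$. This preserves feasibility and all strict inequalities between the weights of sets.

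\smallskip
\noindent{\bf The exact version.}
Here we allow the costs to be vectors. A base is {\em extremal} if it is the lightest among the bases with exactly its cost. The exact version asks for the list of all extremal bases, one for each cost that occurs.

A {\em box} is a pair $(I,U)$ of disjoint sets, and a set $B$ {\em lies in} the box if $I\subseteq B\subseteq I\cup U$. Some base lies in the box if and only if $I$ is independent and $I\cup U$ spans $M$. Our algorithms discard all other boxes. The bases in the box are then the sets $I\cup B'$, where $B'$ is a base of $(M/I)|U$. In particular, if an extremal base $B$ lies in $(I,U)$, then $B\setminus I$ is extremal in $(M/I)|U$.

\section{An algorithm for the exact version}\label{sec:exact}

\begin{theorem}\label{thm:exact}
Let $M$ be a linear matroid with $n\ge2$ elements, costs in $\{0,\ldots,\Delta\}^d$ where $\Delta\ge 1$, and arbitrary weights. Its extremal bases can be listed deterministically in time $2^{O(d\log(n\Delta)\log^2n)}\cdot\ell^{O(1)}$.
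\end{theorem}

The cost of a set takes at most $N=(n\Delta+1)^d$ values. Let $k$ be the least integer with
\begin{equation}\label{eq:k}
(4/3)^k>N,
\end{equation}
so that $k=O(d\log(n\Delta))$. We first tabulate the $k$-sets that can occur in an extremal base.

\begin{lemma}\label{lem:table}
Suppose a linear matroid has $m$ elements and rank $r\ge k$, and the costs of its subsets take at most $N$ values. In time $m^{O(k)}\ell^{O(1)}$ one can compute a family $\cR$ of at most $N\binom rk$ sets of size $k$ that contains every $k$-subset of every extremal base.
\end{lemma}

\begin{proof}
Take a representing matrix $A$ with $r$ rows. For a $k$-set $X$, let $A_X$ be the corresponding $r\times k$ submatrix, and let $a_X$ be the vector of its $\binom rk$ minors of order $k$. For each cost, scan the $k$-sets of that cost in order of increasing weight. Put $X$ in $\cR$ if $a_X$ is not in the span of the vectors of the earlier sets of that cost. The vectors kept for one cost are linearly independent, so $|\cR|\le N\binom rk$.

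Suppose that a $k$-subset $X$ of an extremal base $B$ is not kept. Then $a_X$ is a linear combination of vectors $a_Y$ with $c(Y)=c(X)$ and $w(Y)<w(X)$. By Laplace expansion along the first $k$ columns, there is a linear function $\phi$ such that
\[
\phi(a_Y)=\det\big(A_Y\mid A_{B\setminus X}\big)\qquad\text{for every $k$-set $Y$.}
\]
Since $B$ is a base, $\phi(a_X)\ne0$. Hence $\phi(a_Y)\neq0$ for some $Y$ in the combination. This $Y$ is disjoint from $B\setminus X$, and $Y\cup(B\setminus X)$ is a base. It has the cost of $B$ and is lighter, a contradiction. \qed
\end{proof}

A set all of whose $k$-subsets belong to a small family has little room.

\begin{lemma}\label{lem:container}
Let $\cR$ be a family of $k$-subsets of an $m$-set $U$, and let $\theta>0$ satisfy $k!\,|\cR|<\theta^k$. In time $(m+1)^{O(k)}$ one can compute at most $(m+1)^k$ pairs $(X,U_X)$ of disjoint subsets of $U$, each with $|U_X|<\theta$, with the following property. If $B\subseteq U$ has at least $k$ elements and all its $k$-subsets are in $\cR$, then $X\subseteq B\subseteq X\cup U_X$ for one of the pairs.
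\end{lemma}

\begin{proof}
For $|X|\le k$ define
\[
\nu(X)=(k-|X|)!\cdot\big|\{R\in\cR: X\subseteq R\}\big|,
\]
and call $X$ {\em sparse} if $\nu(X)<\theta^{k-|X|}$. For each sparse $X$ with $|X|<k$ we output $(X,U_X)$, where $U_X$ is the set of $e\in U\setminus X$ such that $X+e$ is not sparse. A member of $\cR$ that contains $X$ has $k-|X|$ further elements, so $\nu(X)=\sum_{e\in U\setminus X}\nu(X+e)$. Therefore
\[
|U_X|\cdot\theta^{k-|X|-1}\le\nu(X)<\theta^{k-|X|},
\]
which gives $|U_X|<\theta$.

Now let $B$ be as in the statement. The empty set is sparse by hypothesis, so $B$ has a maximal sparse subset $X$. Every $k$-subset of $B$ has $\nu=1$ and is not sparse, so $|X|<k$. By maximality, every element of $B\setminus X$ belongs to $U_X$. \qed
\end{proof}

The two lemmas together make progress when the base occupies at most half of the ground set. Duality allows us to assume that it does.

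\begin{lemma}\label{lem:branch}
Given a box $(I,U)$ with $U\ne\emptyset$, one can compute in time $n^{O(k)}\ell^{O(1)}$ at most $(n+1)^k$ boxes $(I',U')$, each with $|U'|<\frac23|U|$, such that every extremal base in $(I,U)$ lies in one of them.
\end{lemma}

\begin{proof}
Let $M'=(M/I)|U$ have $m$ elements and rank $r$. Let $B$ be an extremal base in the box, so that $B\setminus I$ is extremal in $M'$.

Suppose first that $r\le m/2$. If $r<k$, we output the box $(I\cup X,\emptyset)$ for every $r$-subset $X$ of $U$. Otherwise we compute the family $\cR$ of Lemma~\ref{lem:table} for $M'$. By~(\ref{eq:k}),
\[
k!\,|\cR|\le Nr^k\le N(m/2)^k<(2m/3)^k .
\]
So Lemma~\ref{lem:container} applies with $\theta=2m/3$, and we output the boxes $(I\cup X,U_X)$.

Suppose now that $r>m/2$. The dual of $M'$ has rank $m-r<m/2$. Two bases of $M'$ have equal costs if and only if their complements do, and complementation reverses the order of weights. Hence $U\setminus B$ is extremal in the dual for the costs $c$ and the weights $-w$. The first case, applied to the dual, yields pairs $(X,U')$ with $|U'|<2m/3$, one of which satisfies $X\subseteq U\setminus B\subseteq X\cup U'$. For each pair we output the box $\big(I\cup(U\setminus(X\cup U')),\,U'\big)$. \qed
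\end{proof}

\begin{proof}[of Theorem~\ref{thm:exact}]
Start from the box $(\emptyset,E)$ and apply Lemma~\ref{lem:branch} recursively until $U$ is empty. The matrix of each minor is computed directly from the input matrix, so its entries have polynomial length. The recursion has depth $O(\log n)$, and so it takes time $n^{O(k\log n)}\ell^{O(1)}$. Each box that remains at the end is a single base, and every extremal base is among them. For each cost we return the lightest of these bases. \qed
\end{proof}

\begin{remark}
The weights are only added and compared. The costs are only added and tested for equality, so they may equally well come from an abelian group of order $N\ge2$. The time is then $n^{O(\log N\log n)}\ell^{O(1)}$.
\end{remark}

\section{An approximation scheme for one budget}\label{sec:scheme}

\begin{theorem}\label{thm:scheme}
Let $0<\eps\le1/2$. For both versions of {\sc Constrained Base}, a deterministic algorithm finds a feasible base $B$ with $|c(B)-\opt|\le\eps\cdot\opt$, or reports that no base is feasible, in time $2^{O(\log^3(1/\eps))}\cdot\ell^{O(1)}$.
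\end{theorem}

Rounding the costs and applying Theorem~\ref{thm:exact} directly would take time quasi-polynomial in $n/\eps$. To make the dependence on $n$ polynomial, we first reduce the ground set to $O(\eps^{-5})$ elements.

Let $r$ be the rank of $M$, and put
\[
q=\lceil6/\eps\rceil,\qquad s=2q^2 .
\]
Assume for now that $\opt>0$, that we know a number $G$ with $\opt\le G\le2\cdot\opt$, and that all elements of cost above $G$ have been deleted. The first lemma finds a set of very cheap elements that almost coincides with a near-optimal base.

\begin{lemma}\label{lem:free}
One can compute in polynomial time $O(n^2)$ independent sets, each consisting of elements of cost at most $G/q^2$, such that for one of them, $F$, there is a feasible base $B'$ with
\[
|c(B')-\opt|\le G/q,\qquad |F\setminus B'|\le q,\qquad |B'\setminus F|\le s .
\]
\end{lemma}

\begin{proof}
Let $\sigma=1$ for minimization and $\sigma=-1$ for maximization. Let $S$ be the set of elements of cost at most $G/q$. Apply Proposition~\ref{prop:sweep} to $S$ with $u=\sigma c$ and $u'=w$. Let $T_i$ be the set $\gr_\emptyset(S)$ for the order $\pi_i$. We output the sets $F_i=\{e\in T_i:c(e)\le G/q^2\}$.

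For the analysis, let $B^*$ be an optimal base and let $L=B^*\setminus S$. Since $c(B^*)\le G$, we have $|L|\le q$. Let $B_i=L\cup\gr_L(S)$ for the order $\pi_i$. By G1, $B_p$ is the lightest base whose part outside $S$ is $L$, so it is feasible. Let $i$ be the first index for which $B_i$ is feasible, and put $B'=B_i$ and $F=F_i$.

If $i=0$, then $\sigma c(B')\le\sigma c(B^*)$ by G1. If $i>0$, then G1 gives
\[
(1-\lambda_i)\,\sigma c(B_{i-1})+\lambda_i w(B_{i-1})\le(1-\lambda_i)\,\sigma c(B^*)+\lambda_i w(B^*).
\]
Since $w(B_{i-1})>W\ge w(B^*)$, it follows that $\sigma c(B_{i-1})\le\sigma c(B^*)$. By G3, $B'$ differs from $B_{i-1}$ by at most one exchange within $S$. So in both cases $\sigma c(B')\le\sigma\opt+G/q$. Feasibility gives $\sigma c(B')\ge\sigma\opt$, and the first inequality follows.

By G2, $B'\cap S\subseteq T_i$. Hence $|F\setminus B'|\le|T_i|-(r-|L|)\le q$. Finally, every element of $B'\setminus F$ is in $L$ or in $T_i\setminus F$, and so costs more than $G/q^2$. As $c(B')\le2G$, there are at most $2q^2$ such elements. \qed
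\end{proof}

We will round the costs on $F$ to zero. The second lemma shows that only a few elements then remain undecided.

\begin{lemma}\label{lem:kernel}
Let $F$ be an independent set with $|F|\ge r-s$. Let $\hat c$ be a cost function that is zero on $F$ and takes at most $D$ values outside $F$. One can compute in polynomial time a box $(I,U)$ with $|U|\le2sD$ in which lies every base $B$ that is extremal for $\hat c$ and has $|B\setminus F|\le s$.
\end{lemma}

\begin{proof}
Partition $E\setminus F$ into classes according to the value of $\hat c$. Fix a class $K$, and let $w_\mu$ be the weight function obtained by adding $\mu$ to the weight of each element of $K$. Apply Proposition~\ref{prop:sweep} to $F\cup K$ with $u=w_{\mu_0}$ and $u'=w_{-\mu_0}$, where $\mu_0>2\max_e|w(e)|$. In the first order $F$ precedes $K$, in the last order $K$ precedes $F$, and every order is sorted by some $w_\mu$.

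Follow the set $T=\gr_\emptyset(F\cup K)$ along the sequence. Initially $F\subseteq T$, so $|T\cap K|\le r-|F|\le s$. By G3 this count changes by at most one in each step. Stop at the first order for which $|T\cap K|=s$, or at the last order if there is none. Fix this order, together with its $T$ and its $\mu$, and put $R_K=T\cap K$. Then $|R_K|\le s$.

Let $B$ be as in the statement. We claim that $B\cap K\subseteq R_K$. Suppose instead that some $e\in B\cap K$ is not in $T$. Then $e$ is spanned by the elements of $T$ that precede it. Since $e$ is not spanned by $B-e$, one of these elements, say $f$, is not spanned by $B-e$ either. So
\[
B_1=B-e+f\quad\text{is a base, and}\quad w_\mu(f)\le w_\mu(e).
\]
If $f\in K$, then $B_1\neq B$ has the cost of $B$ and no larger weight. This is impossible, because $B$ is extremal and distinct sets have distinct weights. Hence $f\in F$. As $f$ precedes $e$, our order is not the last one, and so $|R_K|=s$.

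We now exchange an element of $F$ for an element of $K$. Let $Z=B_1\setminus F$, so that $|Z|\le s-1$, and let $T'=\gr_Z(F\cup K)$. By G1 and G2, $T'$ is a subset of $T$ of size $r-|Z|$. It therefore omits at most $s-1$ elements of $T$, and so it contains some $g\in R_K$. This $g$ is in neither $Z$ nor $F$, so $g\notin B_1$. It is also not spanned by $Z$ and its own predecessors. Hence its fundamental circuit with respect to $B_1$ contains an element $h\in B_1\cap F$ that comes after $g$. So
\[
B_2=B_1-h+g\quad\text{is a base, and}\quad w_\mu(g)\le w_\mu(h).
\]
The bases $B$ and $B_2$ have the same number of elements in each class. Thus $\hat c(B_2)=\hat c(B)$ and $w(B_2)-w(B)=w_\mu(B_2)-w_\mu(B)\le0$. Moreover $B_2\neq B$, because $g\in T$ implies $e\notin B_2$. This contradiction proves the claim.

Let $R$ be the union of the sets $R_K$. Then $|R|\le sD$ and $B\setminus F\subseteq R$. Sort $F$ by $w$, and put
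\[
I=\gr_R(F),\qquad U=R\cup(F\setminus I).
\]
Since $\hat c$ vanishes on $F$ and $B$ is extremal, G1 shows that $B\cap F=\gr_{B\setminus F}(F)$. This set contains $I$ by G2, so $B$ lies in $(I,U)$. Finally, $|I|=\rk(R\cup F)-\rk(R)\ge|F|-|R|$, which gives $|U|\le2|R|$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:scheme}]
The greedy algorithm decides whether a feasible base exists. If one does, we generate a list of candidate bases and return the best feasible candidate. The first candidate is the lightest base of minimum cost, which is also found greedily. It is optimal when $\opt=0$.

Next we try every power of two $G$ with $1\le G\le2c(E)$. We delete the elements of cost above $G$, and skip $G$ if this lowers the rank. For each set $F$ produced by Lemma~\ref{lem:free} with $|F|\ge r-s$, we put $\eta=G/(qs)$ and define
\[
\hat c(e)=\begin{cases}(0,0)&\text{if }e\in F,\\ \big(1,\lceil c(e)/\eta\rceil\big)&\text{otherwise.}\end{cases}
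\]
Lemma~\ref{lem:kernel}, with $D=qs+1$, gives a box $(I,U)$ with $|U|=O(q^5)$. We list the extremal bases of $(M/I)|U$ by Theorem~\ref{thm:exact}, with $d=2$ and $\Delta=qs$. Their unions with $I$ are added to the candidates. There are polynomially many pairs $(G,F)$, and each takes time $2^{O(\log^3q)}\ell^{O(1)}$.

Suppose $\opt>0$. Consider a value $G$ with $\opt\le G\le2\cdot\opt$, and take $F$ and $B'$ from Lemma~\ref{lem:free}. Note that $|F|\ge r-s$. Let $B$ be the extremal base with $\hat c(B)=\hat c(B')$. It is feasible, since $w(B)\le w(B')$. The first coordinate of $\hat c$ gives $|B\setminus F|=|B'\setminus F|\le s$. So $B$ lies in the box, and it is a candidate.

It remains to compare the costs. Rounding changes each cost outside $F$ by less than $\eta$, always upwards, so the second coordinate of $\hat c$ gives
\[
|c(B\setminus F)-c(B'\setminus F)|\le s\eta=G/q .
\]
Since all bases have the same size, we also have $|F\setminus B|=|F\setminus B'|\le q$. Hence both $c(B\cap F)$ and $c(B'\cap F)$ lie between $c(F)-G/q$ and $c(F)$. Altogether, $|c(B)-\opt|\le3G/q\le\eps\cdot\opt$. \qed
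\end{proof}

\section{The case of $d$ costs}\label{sec:many}

Suppose now that each element has $d$ non-negative integer costs $c_1(e),\ldots,c_d(e)$ as well as a weight. The whole trade-off can still be approximated without error in the weight, in time that is quasi-polynomial in $n/\eps$ even for polylogarithmic $d$.

\begin{theorem}\label{thm:many}
Let $0<\eps\le1/2$. For a linear matroid, one can compute deterministically in time $2^{O(d\log(n/\eps)\log^2n)}\cdot\ell^{O(1)}$ a list of bases such that, for every base $B$, some listed base $B'$ satisfies
\[
w(B')\le w(B)\qquad\text{and}\qquad|c_i(B')-c_i(B)|\le\eps\cdot c_i(B)\quad\text{for }i=1,\ldots,d.
\]
\end{theorem}

\begin{proof}
We may assume that the rank is positive. For each of the $n^d$ tuples $(e_1,\ldots,e_d)$, delete every element $e$ that has $c_i(e)>c_i(e_i)$ for some $i$, and skip the tuple if this lowers the rank. Put $\eta_i=\eps\,c_i(e_i)/n$. Define $\hat c_i(e)=\lceil c_i(e)/\eta_i\rceil$, or $\hat c_i(e)=0$ if $\eta_i=0$. List the extremal bases for $\hat c$ by Theorem~\ref{thm:exact}, with $\Delta=\lceil n/\eps\rceil$.

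Given $B$, consider a tuple in which each $e_i$ maximizes $c_i$ over $B$. No element of $B$ is deleted. The extremal base $B'$ with $\hat c(B')=\hat c(B)$ is listed, and it is no heavier than $B$. Also $|c_i(B')-c_i(B)|\le n\eta_i\le\eps\cdot c_i(B)$ for each $i$. \qed
\end{proof}

\section{Open Questions}\label{sec:open}

Does the constrained minimum spanning tree problem have an FPTAS? By Section~\ref{sec:scheme}, it would be enough to make Theorem~\ref{thm:exact} polynomial in $n$ and $\Delta$ for fixed $d$. The exact version cannot be avoided. For a sufficiently large $H$, a base satisfies $w(B)-Hc(B)\le W-HC$ if and only if either $c(B)>C$, or $c(B)=C$ and $w(B)\le W$. So an FPTAS, run with $\eps<1/C$, would decide whether some tree of cost exactly $C$ has weight at most $W$. Two features of our algorithm stand in the way of a polynomial bound: the table has size $n^{\Theta(k)}$, and we guess afresh in each of the $\Theta(\log n)$ rounds.

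Lemma~\ref{lem:table} is the only place where linearity is essential. Can a comparable table be computed for a matroid that is known to be linear but is given only by an independence oracle? For which classes of non-linear matroids does such a table exist?

\appendix

\section{Proof of Proposition~\ref{prop:sweep}}\label{app:sweep}

Write $u_\lambda=(1-\lambda)u+\lambda u'$. Let $\pi_0$ be sorted by $u$, with ties broken by $u'$, and put $\lambda_0=0$. Call a pair $e,f$ an {\em inversion} if $e$ precedes $f$ and $u'(e)>u'(f)$.

Suppose that $\pi_i$ is sorted by $u_{\lambda_i}$ but not by $u'$. Then it has an adjacent inversion. For each adjacent inversion $e,f$ there is a unique $\lambda\in[\lambda_i,1)$ with $u_\lambda(e)=u_\lambda(f)$. Let $\lambda_{i+1}$ be the least of these values, and obtain $\pi_{i+1}$ by transposing a pair that attains it. An adjacent pair that is not an inversion stays in order for all $\lambda\in[\lambda_i,1]$. Hence both $\pi_i$ and $\pi_{i+1}$ are sorted by $u_{\lambda_{i+1}}$.

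Each step removes one inversion and creates none, so there are at most $|S|^2$ steps. No inversion of $\pi_0$ has $u(e)=u(f)$, so $\lambda_i>0$ for all $i\ge1$. \qed

\end{document}
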